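\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ALG}{\mathcal{A}}
\newenvironment{tbox}{\begin{mdframed}}{\end{mdframed}}

\title{Estimating the H-Index in Sublinear Time:\\ Sharp Constants and the Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$h$-index} of an array of $n$ citation counts is the largest $h$ such that $h$ of the entries are at least $h$. Assadi and Nguyen (APPROX'22) showed how to find a $(1\pm\eps)$-approximation of it with probability $1-\delta$ in $O(nL/(\eps^2h))$ time, where $L=\ln(1/\delta)$. They proved a matching worst-case lower bound for $h$ bounded away from $n$.

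\medskip
We design an algorithm whose running time adapts to the individual array, and which can be up to $1/\eps^2$ times faster. With it, we show that the worst-case complexity for \textbf{every} $0\le h\le n$ is
\[
\Theta\left(\min\left\{n,\ \Big(\frac{n-h}{\eps^2h}+\frac1\eps\Big)\cdot L\right\}\right).
\]
We also find the \textbf{exact leading constant} when $\delta\to0$ and $\eps h+1=o(\min\{h,n-h\})$.

\medskip
We then compare with algorithms that are tailored to the multiset of entries. We determine the \textbf{optimal competitive ratio} up to a constant factor for all $n,h,\eps,\delta$, and our algorithm attains it for all $h$ simultaneously. The ratio is $\Theta(1+\ln\ln(1/\eps)/L)$ when $L/\eps^3\le h\le n/2$, but its maximum over $h$ is $\Theta(1+\min\{\eps^{-1/2},(n/L)^{1/4}\})$. In particular, no algorithm is instance optimal in general.
\end{abstract}

\setcounter{tocdepth}{2}
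\tableofcontents

\section{Introduction}

Hirsch~\cite{Hirsch05} proposed to summarize a publication record by a single integer. We represent the record as an array $A[1:n]$ of non-negative integers, each of which can be read in constant time.

\begin{definition}
The \textbf{$h$-index} $h=\mathsf h(A)$ is the largest integer such that $A$ has at least $h$ entries of value at least $h$.
\end{definition}

Throughout, $n\ge2$, $\eps\in[0,1/4]$, $\delta\in(0,1/100]$, and $L:=\ln(1/\delta)$. A number $\tilde h$ is \emph{valid} for $A$ if $|\tilde h-h|\le\eps h$. An algorithm is \emph{correct} if, on every array of length $n$, its output is valid with probability at least $1-\delta$. The case $\eps=0$ is exact computation, and we read $1/0$ as $\infty$.

The best known algorithm is due to Assadi and Nguyen~\cite{AN22} and takes $O(nL/(\eps^2h))$ time. Their lower bound of $\Omega(\min\{n,nL/(\eps^2h)\})$ is proved on one family of two-valued arrays, with $h$ bounded away from $n$. This leaves open what happens on other arrays, what happens for large $h$, and what the constant factor is. We address all three questions using the following parameter.

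\begin{definition}
The \textbf{margin} $d=d(A)$ is the smallest integer $r$ such that no single number is valid for all arrays that differ from $A$ in at most $r$ entries.
\end{definition}

Our bounds also involve
\begin{equation}\label{eq:params}
w:=\min\{h,n-h\}+\eps h+1,\qquad g:=\max\{\eps h,\sqrt{wL}\},\qquad
\ell:=\ln\ln\Big(e+\min\Big\{\frac wd,\frac dg\Big\}\Big).
\end{equation}
The margin always satisfies $\eps h<d\le2w$, and the worst case occurs when $d=O(g)$. Note that $\ell=O(1)$ at both ends of this range.

\begin{result}\label{res:alg}
There is a correct algorithm whose running time on every array, both in expectation and with probability $1-\delta/2$, is
\[
O\Big(\min\Big\{n,\ \frac{nw}{d^2}\cdot(L+\ell)\Big\}\Big).
\]
\end{result}

This is never worse than the bound of~\cite{AN22}. It is better by a factor of $1/\eps^2$ when $h\le n/2$ and $d=\Omega(h)$. For example, suppose that $(1+\Omega(1))h$ entries are at least $h$ and only $(1-\Omega(1))h$ entries exceed $h$. Then the algorithm finds the \emph{exact} $h$-index in $O(nL/h)$ time.

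Next, let $Q(n,h,\eps,\delta)$ be the smallest expected number of queries that a correct algorithm can guarantee on all arrays with $h$-index $h$.

\begin{result}\label{res:worst}
For all $0\le h\le n$,
\[
Q(n,h,\eps,\delta)=\Theta\left(\min\left\{n,\ \Big(\frac{n-h}{\eps^2h}+\frac1\eps\Big)\cdot L\right\}\right).
\]
If $\delta\to0$ and $\eps h+1=o(\min\{h,n-h\})$, then
\[
Q(n,h,\eps,\delta)=(1+o(1))\cdot\Big(\frac1n+\frac{\eps^2h}{2(n-h)L}\Big)^{-1}.
\]
Both bounds are attained by an algorithm that is not given $h$.
\end{result}

So the lower bound of~\cite{AN22} does not extend to $h=n-o(n)$. At $h=n$, the dependence on $\eps$ drops to $1/\eps$.

The strongest guarantee one could ask for is to match every correct algorithm on every array. Let $\OPT(A)$ be the smallest expected number of queries that a correct algorithm makes on a random permutation of $A$. This algorithm may be designed with $A$ in mind. Let $\CR(n,h,\eps,\delta)$ be the smallest factor by which one correct algorithm can approach $\OPT(A)$ on all arrays with $h$-index $h$.

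\begin{result}\label{res:ratio}
For all $0\le h\le n$,
\[
\CR(n,h,\eps,\delta)=\Theta\Big(1+\frac{\ln\ln(e+w/g)}{L}+\frac{w\sqrt L}{g^{3/2}}\Big),
\]
and the algorithm of Result~\ref{res:alg} attains this ratio for all $h$ at once. Moreover, it can be tuned to make $(1+o(1))\cdot\OPT(A)$ queries in expectation whenever $\delta\to0$, $\ell=o(L)$, $w^2L=o(d^3)$, and $d=o(w)$.
\end{result}

For $L/\eps^3\le h\le n/2$, the ratio is $\Theta(1+\ln\ln(1/\eps)/L)$. In this range our algorithm is instance optimal as soon as $\delta\le1/\ln(1/\eps)$, while the bound of~\cite{AN22} can exceed $\OPT(A)$ by a factor of order $1/\eps^2$. For smaller $h$, the last term can force a polynomial loss on every algorithm.

The three $\Theta$- and $O$-bounds above hold with absolute constants for all parameters. We determine leading constants only in the stated limits, and in particular not for fixed $\delta$.

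\subsection{Key Motivations}

Two questions motivate this work. We discuss each together with the closest earlier results.

\paragraph{Bounds for the array at hand.}
A worst-case bound does not say when an algorithm could have stopped early. Order-oblivious instance optimality~\cite{ABC17}, and its counterpart for decision trees~\cite{GKN20}, make this question precise, and $\OPT(A)$ is the benchmark of those works. The margin is a version of the distance to instability of Dwork and Lei~\cite{DL09}.

The closest result is that of Narayanan, Rozho\v{n}, T\v{e}tek, and Thorup~\cite{NRTT24}. They show that the optimal ratio for estimating a quantile from independent samples is $\Theta(1+\ln\ln(1/\eps)/L)$. The middle term of Result~\ref{res:ratio} has the same cause, which goes back to Farrell~\cite{Farrell64}: the error probability must be shared among many possible stopping times. The last term has a different cause. An algorithm that knows the multiset of entries can detect a change by seeing some value \emph{too many times}, and for a finite array this can be much cheaper than estimating a count. Polynomial advantages from such knowledge are known for other problems~\cite{BGN23}. Our main technical step is a lower bound for every array which shows that the advantage here is never more than what a search for repeated pairs gives.

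\paragraph{Bounds that are tight in the constant.}
Once the order of growth is known, the constant decides how many entries are actually read. Estimating the $h$-index is at least as hard as estimating the number of ones in a binary array. For that task with independent samples, Dagum, Karp, Luby, and Ross~\cite{DKLR00} found the optimal order of growth, and the second formula in Result~\ref{res:worst} has the form of the classical sample size with a finite-population correction~\cite{Cochran77}. Result~\ref{res:worst} says that having to locate the unknown threshold adds nothing, even in the leading constant.

From~\cite{AN22} we take the division into a weak and a strong estimator, and the use of linear-time selection. In place of their majority and median amplification, we use confidence intervals that hold at many sample sizes simultaneously, a standard tool in sequential analysis~\cite{HR22,WR20}. Our weak estimator serves only to decide at which sample sizes most of the error probability is spent.

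\section{Preliminaries}

\paragraph{Notation.}
We write $[t]=\{1,\dots,t\}$ and $(m)_t=m(m-1)\cdots(m-t+1)$. Statements with $o(\cdot)$ refer to arbitrary sequences of parameters and arrays. Arithmetic, including roots, logarithms and rounding, takes unit time. So does drawing one more index without replacement, by a lazily initialized shuffle.

Let $N(x)$ be the number of entries that are at least $x$. Then $h\ge x$ iff $N(x)\ge x$, and $N(h+1)\le h\le N(h)$. The \emph{reflection} $\bar A[i]:=n-\min\{A[i],n\}$ has at least $n-h$ entries of value $\ge n-h$, and at most $n-h$ entries of larger value. Hence $\mathsf h(\bar A)=n-h$. We abbreviate
\begin{equation}\label{eq:BT}
B:=\min\Big\{n,\frac{nwL}{d^2}\Big\}=\frac{nwL}{\max\{d,g\}^2},
\qquad
T(r):=\Big(\frac1n+\frac{r^2}{2Lh(n-h)}\Big)^{-1}.
\end{equation}
The two expressions for $B$ agree because $d>\eps h$ (Lemma~\ref{lem:margin}). Note also that $g\ge2$ and $w\le2n$.

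\subsection{Basics of Query Complexity}

Let $\cost(\ALG,A)$ be the expected number of queries of $\ALG$ on a uniformly random permutation of $A$. With all infima taken over correct algorithms,
\[
\OPT(A)=\inf_\ALG\cost(\ALG,A),\qquad
Q=\inf_\ALG\sup_{\mathsf h(A)=h}\cost(\ALG,A),\qquad
\CR=\inf_\ALG\sup_{\mathsf h(A)=h}\frac{\cost(\ALG,A)}{\OPT(A)}.
\]
Our upper bounds hold for every fixed order of the entries. In lower bounds, we may assume that no position is queried twice. On a randomly permuted array, the answers then form a uniformly random ordering of the entries, independent of the algorithm's coins.

\subsection{Basic Probabilistic Tools}

\begin{proposition}[\cite{VM82}; see also~\cite{GW17}]\label{prop:hyp}
Mark $m$ of $n$ items, and draw $t=fn$ items without replacement. The number $Z$ of marked items drawn is distributed as a sum of independent Bernoulli variables, with
\[
\E Z=fm,\qquad \Var Z=f(1-f)\cdot\frac{m(n-m)}{n-1}.
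\]
\end{proposition}

Bernstein's inequality (see~\cite[Section 2.8]{BLM13}) therefore gives, for all $x>0$ and each choice of sign,
\begin{equation}\label{eq:bern}
\Pr\Big(\pm(Z-\E Z)>\sqrt{2x\Var Z}+x\Big)\le e^{-x}.
\end{equation}

\subsection{The Margin of an Array}

For an integer $r\ge0$, define
\[
h_r^-:=\max\big(\{0\}\cup\{x\in[n]:N(x)\ge x+r\}\big),\qquad
h_r^+:=\max\big(\{0\}\cup\{x\in[n]:N(x)\ge x-r\}\big).
\]
These are the smallest and largest $h$-index obtainable by changing $r$ entries. Indeed, such a change alters each $N(x)$ by at most $r$, and the extremes are reached by setting the largest entries to $0$ or the smallest entries to $n$. From $N(h+1)\le h\le N(h)$ we get $h-r\le h_r^-\le h\le h_r^+\le h+r$.

Call an interval $[a,b]$ \emph{narrow} if $(1-\eps)b\le(1+\eps)a$. In this case $(1+\eps)a$ is valid for every $h$-index in $[a,b]$. Otherwise no number is valid for both $a$ and $b$. Thus $d$ is the smallest $r$ for which $[h_r^-,h_r^+]$ is not narrow.

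\begin{lemma}\label{lem:margin}
There are an integer $r_0\le\min\{n,2w,5n/6+1\}$ and a value $z\in\{0,n\}$ such that overwriting \emph{any} $r_0$ entries of $A$ with $z$ gives an array that has no valid output in common with $A$. Moreover, $\eps h<d\le2w$.
\end{lemma}
\begin{proof}
Let $\kappa=(1+\eps)/(1-\eps)\le5/3$. If $h\le n/2$, take $z=n$ and $r_0=\lfloor\kappa h\rfloor+1$. The new $h$-index is at least $r_0>\kappa h$. If $h>n/2$, take $z=0$ and $r_0=n+1-\lceil h/\kappa\rceil$. The new $h$-index is at most $n-r_0<h/\kappa$. The bounds on $r_0$ follow from $\kappa\le5/3$ and $1/\kappa\ge1-2\eps$, and they give $d\le r_0\le2w$. Finally, $[h-r,h+r]$ is narrow for $r\le\eps h$, so $d>\eps h$.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Our algorithm has a parameter $\eta$ that controls how often it checks whether to stop. Taking $\eta=1$ in the next theorem gives Result~\ref{res:alg}.

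\begin{theorem}\label{thm:alg}
For every $\eta\in[1/L,1]$, there is an algorithm that outputs a valid estimate with probability at least $1-\delta/2$, takes $O(1/\eta)$ amortized time per query, and satisfies the following.
\begin{enumerate}[label=$(\roman*)$]
\item It makes $O(\min\{n,nw(L+\ell)/d^2\})$ queries, in expectation and with probability $1-\delta/2$.
\item If $\eta=1/L$, $\delta\to0$, $d=o(w)$ and $\ell=o(L)$, it makes at most $(1+o(1))T(d)$ queries in expectation.
\end{enumerate}
In addition, $\OPT(A)=O(B)$ for every array $A$.
\end{theorem}

The weak estimator guesses the sample sizes needed at the two extreme values of the margin. The strong estimator turns a sample into a confidence interval for $h$. The final algorithm enlarges its sample until this interval is narrow.

\subsection{A Weak Estimator}

The two sample sizes we want to guess are $\bar\theta_1:=\min\{n,nL/w\}$ and $\bar\theta_2:=nwL/g^2$.

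\begin{lemma}\label{lem:weak}
There is an algorithm that outputs $\theta_1,\theta_2>0$ such that $\xi:=\max_{j}|\ln(\theta_j/\bar\theta_j)|$ satisfies $\E\xi^2=O(1)$. It takes $O(n)$ time always, $O(n/w)$ time in expectation, and $O(nL/w)$ time with probability $1-\delta/4$.
\end{lemma}

\subsubsection{The Algorithm}

\begin{tbox}
\texttt{guess-scales}$(A)$.
\begin{enumerate}
\item Define $\texttt{scout}(C,k)$ as follows. Read independent uniformly random entries of the array $C$. Return the first $t$ such that $t=k$ or the largest of the first $t$ values is at least $n/t$.
\item Let $\tau_1:=\texttt{scout}(A,n)$ and $\tau_2:=\texttt{scout}(\bar A,\min\{n,\lceil1/\eps\rceil\})$.
\item Output $\theta_1:=\min\{n,L\tau_1\tau_2\}$ and $\theta_2:=\min\{n,L\tau_1/(\eps^2\tau_2)\}$.
\end{enumerate}
\end{tbox}

\subsubsection{The Analysis}

\begin{claim}\label{clm:scout}
Let $\tau=\textnormal{\texttt{scout}}(C,k)$ and $\bar\tau=\min\{k,n/\mathsf h(C)\}$. For $y>1$,
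\[
\Pr(\tau\le\bar\tau/y)\le1/y\qquad\text{and}\qquad\Pr(\tau>2y\bar\tau)\le e^{-y}.
\]
\end{claim}
\begin{proof}
Write $h'=\mathsf h(C)$. To stop by time $\bar\tau/y$, the scout must read a value larger than $h'$. There are at most $h'$ such entries, so a union bound gives the first inequality.

For the second, let $t=\lceil y\bar\tau\rceil\le2y\bar\tau$. We may assume $t<k$. Then $\bar\tau=n/h'$ and $n/t\le h'$. To continue past $t$, the scout must miss all entries of value at least $h'$. This has probability at most $(1-h'/n)^t\le e^{-y}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
For the two calls, $\bar\tau_1=\Theta(n/(h+1))$ and $\bar\tau_2=\Theta(n/(n-h+\eps n+1))$. Considering $h\le n/2$ and $h>n/2$ separately shows that $(h+1)(n-h+\eps n+1)=\Theta(nw)$. Hence
\[
\bar\tau_1\bar\tau_2=\Theta(n/w),\qquad \bar\tau_1/\bar\tau_2=\Theta\big(nw/(h+1)^2\big).
\]
Also $\max\{\eps(h+1),\sqrt{wL}\}=\Theta(g)$. So replacing each $\tau_j$ by $\bar\tau_j$ in the last step would give $\Theta(\bar\theta_1)$ and $\Theta(\bar\theta_2)$. It follows that $\xi\le O(1)+\sum_j|\ln(\tau_j/\bar\tau_j)|$, and Claim~\ref{clm:scout} gives $\E\xi^2=O(1)$. The time bounds follow from the same claim, since $\bar\tau_1+\bar\tau_2\le2\bar\tau_1\bar\tau_2$.
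\end{proof}

\subsection{A Strong Estimator}

Set $v:=h(n-h)/(n-1)+d$. The next lemma gives an interval that contains $h$ and, once the sample is large enough, is narrow.

\begin{lemma}\label{lem:strong}
Given $\lambda\ge1$ and $t=fn<n$ entries sampled without replacement, one can compute in $O(t)$ time an interval $[a,b]$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item $\Pr(h\notin[a,b])\le2e^{-\lambda}$.
\item Let $x>0$ and $K=(\sqrt\lambda+\sqrt x)^2$. If $f\ge\dfrac{2K(v+d)}{d^2+2Kv}$, then $[a,b]$ is narrow with probability at least $1-2e^{-x}$.
\end{enumerate}
\end{lemma}

\subsubsection{The Algorithm}

\begin{tbox}
\texttt{interval}$(\text{sample},\lambda)$.
\begin{enumerate}
\item Let $S(m)$ be the number of sampled values that are at least $m$, and let
\[
\beta(m):=\sqrt{2\lambda f(1-f)\cdot\frac{m(n-m)}{n-1}}+\lambda.
\]
\item Call $m\in\{0,\dots,n\}$ \emph{too small} if $S(m+1)>fm+\beta(m)$, and \emph{too large} if $S(m)<fm-\beta(m)$.
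\item Let $a$ be the least value that is not too small, and $b$ the greatest value that is not too large. Output $[a,b]$.
\end{enumerate}
\end{tbox}

\begin{claim}\label{clm:segments}
The values that are too small are exactly those below $a$, and the values that are too large are exactly those above $b$. Moreover, $a\le b$, and both can be found in $O(t)$ time.
\end{claim}
\begin{proof}
The function $F(m)=fm+\beta(m)$ is concave on $[0,n]$, and $F(n)>t$. So for each $s\in[t]$, the integers $m$ with $F(m)<s$ form an initial segment $\{0,\dots,\mu_s-1\}$, possibly empty. Here $\mu_s\le n$ is non-decreasing in $s$, and is found in $O(1)$ time by solving a quadratic equation.

Let $y_1\ge\dots\ge y_t$ be the sampled values. Then $m$ is too small iff $m<\min\{y_s,\mu_s\}$ for some $s$. These values form an initial segment, and $a=\max_s\min\{y_s,\mu_s\}$. We find the maximum by binary search for the point where the two monotone sequences cross. Each step applies linear-time selection~\cite{BFPRT73} to the remaining part of the sample and discards half of it, so the total time is $O(t)$.

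A value $m$ is too large for $A$ iff $n-m$ is too small for $\bar A$, which gives the statements about $b$. Finally, if $a>0$ then $S(a)>f(a-1)+\lambda\ge fa$. So $a$ is not too large.
\end{proof}

\subsubsection{The Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
For $(i)$, mark $h$ largest entries, and let $Z$ count the marked samples. Then $S(h+1)\le Z\le S(h)$. So $h\notin[a,b]$ implies $|Z-fh|>\beta(h)$, and \eqref{eq:bern} applies. No union bound over thresholds is needed.

For $(ii)$, the hypothesis says that $fd^2-2Kd\ge2K(1-f)v$. Hence $fd>K$ and $(fd-K)^2>2Kf(1-f)v$. Since $K\ge\lambda+x$, we obtain
\begin{equation}\label{eq:room}
fd>\Big(\sqrt{2\lambda f(1-f)v}+\lambda\Big)+\Big(\sqrt{2xf(1-f)v}+x\Big).
\end{equation}
Every $m\in\{0,\dots,n\}$ with $|m-h|\le d$ satisfies $m(n-m)/(n-1)\le v$. For such $m$, the first bracket is at least $\beta(m)$, and the second is at least the deviation in \eqref{eq:bern} with $m$ marked items.

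The interval $[a^*,b^*]:=[h^-_{d-1},h^+_{d-1}]$ is narrow, so it suffices to show that it contains $[a,b]$.
\begin{itemize}
\item If $a^*>0$, let $m=a^*-1\in[h-d,h-1]$. Then $N(m+1)\ge m+d$. Mark $m+d$ entries of value at least $m+1$. By \eqref{eq:bern} and \eqref{eq:room}, with probability $1-e^{-x}$ we have $S(m+1)\ge Z>fm+\beta(m)$, and thus $a\ge a^*$.
\item If $b^*<n$, let $m=b^*+1\in[h+1,h+d]$. Then $N(m)\le m-d$. Mark $m-d$ entries, including all those of value at least $m$. With probability $1-e^{-x}$ we have $S(m)\le Z<fm-\beta(m)$, and thus $b\le b^*$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Adaptive h-Index Estimator}

Define the \emph{checkpoints} by $t_0=1$ and $t_{j+1}=\min\{n,\lceil(1+\eta)t_j\rceil\}$.

\begin{tbox}
\texttt{adaptive-h-index}$(A,\eps,\delta,\eta)$.
\begin{enumerate}
\item Let $(\theta_1,\theta_2):=\texttt{guess-scales}(A)$.
\item With fresh randomness, read the entries of $A$ in uniformly random order. At each checkpoint $t<n$, run \texttt{interval} on the first $t$ entries with
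\[
\lambda_t:=\ln\frac{48}{\eta\delta}+2\ln\Big(1+\min_{j\in\{1,2\}}|\ln(t/\theta_j)|\Big).
\]
If the resulting interval $[a,b]$ is narrow, stop and output $(1+\eps)a$.
\item If all $n$ entries have been read, output the exact $h$-index, computed by counting sort.
\end{enumerate}
\end{tbox}

Let $M\le n$ be the number of entries read in the second step. The checkpoints up to $M$ sum to $O(M/\eta)$, which gives the claimed time per query.

\subsubsection{The Analysis}

\begin{claim}\label{clm:correct}
For any fixed $\theta_1,\theta_2>0$, the output is valid with probability at least $1-\delta/2$.
\end{claim}
\begin{proof}
The logarithms of the checkpoints below $n$ are at least $\eta/2$ apart. So for any $\theta>0$,
\[
\sum_t(1+|\ln(t/\theta)|)^{-2}\le2\sum_{i\ge0}(1+i\eta/2)^{-2}\le6/\eta.
\]
Therefore $\sum_t2e^{-\lambda_t}\le\delta/2$. By Lemma~\ref{lem:strong}$(i)$, all the intervals contain $h$ with probability at least $1-\delta/2$.
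\end{proof}

To bound $M$, we first bound $\lambda_t$. By \eqref{eq:BT} and $d\le2w$,
\[
|\ln(B/\bar\theta_1)|\le2\ln(e+w/d),\qquad |\ln(B/\bar\theta_2)|\le2\ln(e+d/g).
\]
Thus $1+\min_j|\ln(B/\bar\theta_j)|\le3e^\ell$, and the triangle inequality gives
\begin{equation}\label{eq:level}
e^{\lambda_t}\le\frac{432}{\eta\delta}\cdot e^{2\ell}(1+\xi)^2\big(1+|\ln(t/B)|\big)^2.
\end{equation}
Let $u:=nw/d^2$, and note that $u\ge n/(4w)\ge1/8$.

\begin{claim}\label{clm:tail}
There is an absolute constant $c_0$ such that $\Pr(M>2yu)\le e^{-y/40}$ for all $y\ge c_0(L+\ell)$.
\end{claim}
\begin{proof}
Consider a checkpoint $t=yu<n$ with $y\ge c_0(L+\ell)$. Then $B=uL$. Since $v+d\le5w$, the hypothesis of Lemma~\ref{lem:strong}$(ii)$ holds whenever $y\ge20(\lambda_t+x)$. So, given $\theta_1$ and $\theta_2$, the algorithm continues past $t$ with probability at most $2e^{\lambda_t-y/20}$. Averaging with \eqref{eq:level}, $\E\xi^2=O(1)$ and $\eta\ge1/L$, this probability is at most
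\[
O(L)\cdot e^{L+2\ell}\big(1+\ln(y/L)\big)^2e^{-y/20}\le e^{-y/40}
\]
for large enough $c_0$. For general $y$, we may assume $2yu<n$ and apply this bound to a checkpoint in $[yu,2yu]$. One exists because consecutive checkpoints differ by a factor of at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Correctness is Claim~\ref{clm:correct}. Part $(i)$ follows from Claim~\ref{clm:tail}, Lemma~\ref{lem:weak} and $n/w\le4u$.

For part $(ii)$, the condition $d=o(w)$ implies $\eps h+1=o(w)$. Hence $w\to\infty$, and both $v$ and $v+d$ are $(1+o(1))h(n-h)/n$. Write $T=T(d)$. Then $T=\Theta(B)\to\infty$, and the weak estimator makes $O(n/w)=o(T)$ queries in expectation.

Fix $\gamma>0$. If $(1+\gamma)^2T\ge n$, then $M\le(1+\gamma)^2T$. Otherwise, as $\eta\to0$, there is a checkpoint $t\in[(1+\gamma)T,(1+\gamma)^2T]$. With probability $1-o(1)$ we have $\xi\le L$, and then \eqref{eq:level} gives $\lambda_t=(1+o(1))L$. Take $x=\sqrt L$, so that $K=(1+o(1))L$ and
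\[
n\cdot\frac{2K(v+d)}{d^2+2Kv}=(1+o(1))T<t.
\]
Lemma~\ref{lem:strong}$(ii)$ shows that $\Pr(M>t)=o(1)$. By Claim~\ref{clm:tail} and $M\le n$, we have $\E M^2=O(T^2)$. So Cauchy--Schwarz gives $\E M\le t+o(T)$. Since $\gamma$ is arbitrary, $(ii)$ follows.

For the last statement, fix $A$ and take $\eta=1$. Replace the first step by setting both $\theta_1$ and $\theta_2$ to the number $B$ of this particular array. The algorithm remains correct on all arrays by Claim~\ref{clm:correct}. On permutations of $A$, inequality \eqref{eq:level} holds with $\ell$ and $\xi$ replaced by $0$. The proof of Claim~\ref{clm:tail} then gives $\E M=O(B)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The following lower bound applies to each array separately. We call an array \emph{two-valued} if it has at most two distinct values.

\begin{theorem}\label{thm:lower}
Run any correct algorithm on a uniformly random permutation of any array $A$.
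\begin{enumerate}[label=$(\roman*)$]
\item With probability at least $1/2$, it makes $\Omega(\min\{B,\ n\sqrt{L/d}\})$ queries. If $A$ is two-valued, the bound is $\Omega(B)$.
\item Suppose that $\delta\to0$, that $d=o(w)$, and that either $A$ is two-valued or $w^2L=o(d^3)$. Then with probability $1-o(1)$, it makes at least $(1-o(1))T(d)$ queries.
\end{enumerate}
\end{theorem}

The difficulty is that the algorithm may know every value in $A$ and its multiplicity. A modified array that contains a new value is easy to recognize. We therefore modify $A$ only by deleting some entries and duplicating others.

\subsection{Moving Entries Across a Threshold}

Split the entries of $A$ into two classes of sizes $G$ and $H=n-G$, and let $\sigma:=GH/n$. Call the split \emph{pure} if all entries within each class are equal. For an integer $1\le r\le\sigma/4$, an \emph{$r$-move} deletes a uniformly random set of $r$ entries of the first class. Independently, it adds one copy of each entry in a uniformly random set of $r$ entries of the second class. Let $P$ and $P'$ be the laws of an algorithm's run on a random permutation of $A$ and of the modified array, respectively.

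\begin{lemma}\label{lem:move}
Let $\mathcal E$ be an event determined by the coins and the answers to the first $t=fn$ queries.
\begin{enumerate}[label=$(\roman*)$]
\item There is an absolute constant $c_1>0$ such that the following holds for all $K\ge1$. Suppose that $f\le c_1\min\{1,\sigma K/r^2\}$, and that either the split is pure or $f\le c_1\sqrt{K/r}$. Then
\[
P(\mathcal E)\le e^KP'(\mathcal E)+1/100.
\]
\item Fix $\gamma\in(0,1)$. Suppose that $L\to\infty$, $r=o(\sigma)$ and $f\le(1-\gamma)\frac{2L\sigma}{2L\sigma+r^2}$, and that either the split is pure or $\sigma^2L=o(r^3)$. Then
\[
P(\mathcal E)\le e^{(1-\gamma/2)L}P'(\mathcal E)+o(1).
\]
\end{enumerate}
\end{lemma}

We may assume that exactly $t\ge1$ queries are made, by adding unused ones. For a pure split, let the \emph{transcript} be the sequence of classes seen. Otherwise, give each entry of $A$ a distinct tag, which its copy inherits, and let the transcript be the sequence of tags seen. In both cases the transcript determines the answers and is independent of the coins. Let $\Lambda$ be the ratio of its probability under $P'$ to its probability under $P$. For every $K$,
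\begin{equation}\label{eq:change}
P(\mathcal E)\le e^KP'(\mathcal E)+P(-\ln\Lambda>K).
\end{equation}

Let $s$ and $s'=t-s$ be the numbers of entries seen from the two classes. Put
\[
x:=s/G,\qquad y:=s'/H,\qquad \zeta:=|x-y|=|s-fG|/\sigma,\qquad\phi:=f+\zeta.
\]
As $f$ lies between $x$ and $y$, we have $x,y\le\phi$. Under $P$, Proposition~\ref{prop:hyp} gives $\E\zeta^2\le f/\sigma$.

\begin{claim}\label{clm:ratio}
For a pure split, if the denominator below is positive, then
\begin{equation}\label{eq:pure}
-\ln\Lambda\le\Big(r\zeta+\frac{\phi\,r(r+1)}{2(\sigma-r)}\Big)\Big/\Big(1-\frac{\phi\,\sigma}{\sigma-r}\Big).
\end{equation}
For a split that is not pure, if $\phi\le3/8$, then
\begin{equation}\label{eq:tagged}
-\ln\Lambda\le r\zeta+\frac{\phi\,r^2}{2(\sigma-r)}+3r\phi^2.
\end{equation}
\end{claim}
\begin{proof}
For $0\le i<r$, let $p_i=s/(G-i)$. Since $G\ge\sigma$ and $1/G+1/H=1/\sigma$, we have
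\[
p_i\le x+\frac{\phi\,i}{G-r},\qquad p_i\le\frac{\phi\,\sigma}{\sigma-r},\qquad\frac1{G-r}+\frac1H\le\frac1{\sigma-r}.
\]

\emph{Pure splits.} Let $q_i=s'/(H+i+1)\ge y-\phi(i+1)/H$. Then
\[
\Lambda=\frac{(G-r)_s\,(H+r)_{s'}}{(G)_s\,(H)_{s'}}=\prod_{i<r}\frac{1-p_i}{1-q_i}.
\]
Now use $\ln\frac{1-q_i}{1-p_i}\le\frac{p_i-q_i}{1-p_i}$ and $p_i-q_i\le\zeta+\frac{\phi(i+1)}{\sigma-r}$. Summing over $i$ gives \eqref{eq:pure}.

\emph{Other splits.} Under $P$, each sequence of $t$ distinct tags has probability $1/(n)_t$. Given the move, this probability is multiplied by the product of the multiplicities of these tags. Hence
\[
\Lambda=\prod_{i<r}(1-p_i)\cdot\E\,2^X.
\]
Here the product is the probability that no tag of the transcript was deleted, and $X$ is the number of its tags that were duplicated.

Since $p_i\le4\phi/3\le1/2$, the inequality $-\ln(1-p)\le p+p^2$ gives
\[
-\sum_{i<r}\ln(1-p_i)\le rx+\frac{\phi\,r^2}{2(G-r)}+2r\phi^2.
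\]
The variable $X$ is hypergeometric, with mean $ry$ and variance at least $ry(1-y)(1-r/H)$. By Proposition~\ref{prop:hyp}, it is a sum of independent Bernoulli variables, say with means $\pi_j$. Therefore
\[
\ln\E\,2^X=\sum_j\ln(1+\pi_j)\ge\sum_j\Big(\pi_j-\frac{\pi_j^2}2\Big)=\frac{\E X+\Var X}2\ge ry-\frac{r\phi^2}2-\frac{\phi\,r^2}{2H}.
\]
Subtracting the two bounds gives \eqref{eq:tagged}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
For $(i)$, with probability at least $99/100$ we have $\zeta\le10\sqrt{f/\sigma}$. Then $\phi\le3/8$ for small $c_1$, and $r\zeta\le10\sqrt{c_1K}$. By Claim~\ref{clm:ratio}, $-\ln\Lambda$ is at most $O(r\zeta+fr^2/\sigma)$, plus $O(rf^2)$ if the split is not pure. This is $O(\sqrt{c_1}K)$, which is at most $K$ for small $c_1$. Now apply \eqref{eq:change}.

For $(ii)$, the hypothesis gives $1-f\ge\gamma$ and
\[
\frac{fr^2}{2\sigma}\le(1-\gamma-f)L\le(1-\gamma)(1-f)L.
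\]
Also $\E\zeta^2\le1/\sigma\to0$ and $\E(r\zeta)^2\le2L$. So with probability $1-o(1)$, we have $\zeta=o(1)$ and $r\zeta=o(L)$. For a pure split, \eqref{eq:pure} now yields $-\ln\Lambda\le(1-\gamma+o(1))L$. Otherwise, $f\le2L\sigma/r^2=o(1)$ and $rf^2\le4L^2\sigma^2/r^3=o(L)$, so \eqref{eq:tagged} yields the same bound. Apply \eqref{eq:change} again.
\end{proof}

\subsection{Applying the Moves to the H-Index Problem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We distinguish two cases according to the margin.

\paragraph{Case I: $d>w/100$.}
Only part $(i)$ is relevant, and $B=O(\min\{n,nL/w\})$. Let $t=\lfloor\min\{n,nL/w\}/48\rfloor$. Overwrite a uniformly random set of $r_0$ positions as in Lemma~\ref{lem:margin}. A run on $A$ that makes at most $t$ queries avoids these positions with probability at least
\[
\prod_{i<r_0}\Big(1-\frac t{n-i}\Big)\ge(1-6t/n)^{r_0}\ge e^{-24tw/n}\ge\sqrt\delta.
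\]
An output that is valid for $A$ is invalid for the overwritten array. So the algorithm stops within $t$ queries with a valid output with probability at most $\delta/\sqrt\delta$. It therefore stops within $t$ queries with probability at most $\sqrt\delta+\delta<1/2$.

\paragraph{Case II: $d\le w/100$.}
Here $\min\{h,n-h\}\ge w-2d$. We build a random array $A^-$ whose $h$-index is always at most $h_d^-$, and a random array $A^+$ whose $h$-index is always at least $h_d^+$.
\begin{itemize}
\item If $h_d^-=h$, let $A^-=A$. Otherwise let $m=h_d^-+1\le h$, so that $h\le N(m)<m+d$. Apply a $d$-move from the entries $\ge m$ to the entries $<m$. Fewer than $m$ entries of value $\ge m$ remain.
\item If $h_d^+=h$, let $A^+=A$. Otherwise let $m=h_d^+>h$, so that $m-d\le N(m)\le h$. Apply a $d$-move from the entries $<m$ to the entries $\ge m$. At least $m$ entries now have value $\ge m$.
\end{itemize}
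In both moves, the class sizes are within $d$ of $h$ and $n-h$. Hence $w/3\le\sigma\le2w$ and $d\le\sigma/4$. If $d=o(w)$, then $\sigma=(1+o(1))h(n-h)/n$. If $A$ is two-valued, both splits are pure.

Let $\mathcal E^-$ be the event of stopping within $t$ queries with an output above $(1+\eps)h_d^-$. Let $\mathcal E^+$ be the event of stopping within $t$ queries with an output below $(1-\eps)h_d^+$. Since $[h_d^-,h_d^+]$ is not narrow, every run that stops within $t$ queries lies in $\mathcal E^-\cup\mathcal E^+$. By correctness, $\mathcal E^\pm$ has probability at most $\delta$ on $A^\pm$.

For $(i)$, let $t$ be a small constant times the claimed bound, rounded down. Lemma~\ref{lem:move}$(i)$ with $K=L/2$ gives $P(\mathcal E^\pm)\le\sqrt\delta+0.01\le0.11$. For $(ii)$, fix a small $\gamma>0$ and let $t=\lfloor(1-2\gamma)T(d)\rfloor$. Lemma~\ref{lem:move}$(ii)$ gives $P(\mathcal E^\pm)\le\delta^{\gamma/2}+o(1)=o(1)$.
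\end{proof}

\subsection{The Worst-Case Complexity}

\begin{proof}[Proof of Result~\ref{res:worst}]
We first note that $nwL/g^2=\min\{n,nwL/(\eps h)^2\}$ has the order stated in the result. If $\eps h<1$, both minima equal $n$. Otherwise $nw=\Theta(h(n-h)+\eps hn)$, and so $nw/(\eps h)^2=\Theta(\frac{n-h}{\eps^2h}+\frac1\eps)$.

\emph{Lower bounds.} Take the array with $h$ entries equal to $n$ and all others $0$. It has $h_r^-=\max\{0,h-r\}$ and $h_r^+=\min\{n,h+r\}$. So its margin is $\lfloor\eps h\rfloor+1$ if this number is at most $\min\{h,n-h\}$. Otherwise $d\le2w\le4(\eps h+1)$. In both cases $d=O(g)$, and Theorem~\ref{thm:lower}$(i)$ gives $Q=\Omega(nwL/g^2)$.

In the limiting regime, $|d-\eps h|\le1$ and $Lh(n-h)/n\to\infty$. Hence $T(d)=(1+o(1))T(\eps h)$, and Theorem~\ref{thm:lower}$(ii)$ gives $Q\ge(1-o(1))T(\eps h)$.

\emph{Upper bounds.} By Theorem~\ref{thm:alg}$(i)$, the cost on any array is
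\begin{equation}\label{eq:worst}
O\big((1+\ell)B\big)=O\Big(\frac{nwL}{g^2}\cdot\frac{1+\ln\ln(e+d/g)}{\max\{1,d/g\}^2}\Big)=O\Big(\frac{nwL}{g^2}\Big).
\end{equation}
For the sharp bound, take $\eta=1/L$ and any sequence of arrays in the limiting regime, where $T(\eps h)=\Theta(nwL/g^2)$. By passing to a subsequence, we may assume that one of the following holds.
\begin{itemize}
\item $d/g\to\infty$. Then the middle expression in \eqref{eq:worst} is $o(T(\eps h))$.
\item $d=O(g)$ and $d=o(w)$. Then $\ell=O(1)$, so Theorem~\ref{thm:alg}$(ii)$ applies, and $T(d)\le T(\eps h)$.
\item $d=O(g)$ and $d=\Omega(w)$. Then $\eps h=o(g)$, so $g=\sqrt{wL}$ and $T(\eps h)=(1-o(1))n$. The algorithm makes at most $n+O(n/w)=(1+o(1))n$ queries in expectation.\qedhere
\end{itemize}
\end{proof}

\section{Instance Optimality}\label{sec:ratio}

We now prove Result~\ref{res:ratio}. Its last sentence is immediate from Theorem~\ref{thm:alg}$(ii)$ and Theorem~\ref{thm:lower}$(ii)$. In that regime, both the cost of our algorithm and $\OPT(A)$ equal $(1+o(1))T(d)$. The rest is the following theorem.

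\begin{theorem}\label{thm:ratio}
For all $0\le h\le n$,
\[
\CR(n,h,\eps,\delta)=\Theta\Big(1+\frac{\ln\ln(e+w/g)}{L}+\frac{w\sqrt L}{g^{3/2}}\Big),
\]
and \textnormal{\texttt{adaptive-h-index}} attains this ratio. The maximum over $h$ is $\Theta(1+\min\{\eps^{-1/2},(n/L)^{1/4}\})$.
\end{theorem}

We begin with the upper bound. Our algorithm has cost $O((1+\ell/L)B)$. By Theorem~\ref{thm:lower}$(i)$, its ratio on $A$ is therefore at most a constant times
\[
1+\frac\ell L+(1+\ell)\cdot\frac{w\sqrt{Ld}}{\max\{d,g\}^2}.
\]
Since $\min\{w/d,d/g\}\le\sqrt{w/g}$, we have $\ell=O(1+\ln\ln(e+w/g))$. Since also $\ell\le\ln\ln(e+d/g)$, the last term is $O(w\sqrt L/g^{3/2})$. This proves the upper bound.

For the lower bound, $\sqrt{wL}\le g$ implies
\begin{equation}\label{eq:third}
w\sqrt L/g^{3/2}\le\sqrt{w/g}.
\end{equation}
So if $w/g<10^6$, the claimed ratio is a constant and there is nothing to prove. Assume that $w/g\ge10^6$, and set $k:=\lceil g\rceil\le2g$. Then $\min\{h,n-h\}\ge0.99w$. As $k\ge\eps h$, neither $[h-3k,h]$ nor $[h,h+3k]$ is narrow. Fix a correct algorithm $\ALG$ with $\cost(\ALG,A)\le R\cdot\OPT(A)$ for all arrays of $h$-index $h$, where $R\ge1$. The next two lemmas account for the two non-constant terms.

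\begin{lemma}\label{lem:poly}
$R=\Omega(w\sqrt L/g^{3/2})$.
\end{lemma}
\begin{proof}
For a set $U\subseteq\{n+1,\dots,2n\}$ of size $h-k$, let $A_U$ contain each element of $U$ once, with all other entries equal to $h$. Its $h$-index is $h$.

\emph{Each $A_U$ is easy for an algorithm that knows $U$.} Query each position independently with probability $f=\sqrt{2L/k}$. This is less than $1$, because $L/k\le L/g\le g/w$. If all values seen lie in $U\cup\{h\}$ and no element of $U$ is seen twice, output $h$. Otherwise read the whole array and answer exactly. On permutations of $A_U$, this makes $fn$ queries in expectation.

To check correctness, consider an arbitrary input. A \emph{witness} is either a position whose value is outside $U\cup\{h\}$, or a pair of positions holding the same element of $U$. Take a maximal family of disjoint witnesses, of size $p$. Outside their at most $2p$ positions, the entries are copies of $h$ and distinct elements of $U$. So $N(h+1)\le h-k+2p$ and $N(h)\ge n-2p$. If $2p\le k$, the $h$-index is exactly $h$. If $2p>k$, no witness is fully queried with probability at most $(1-f^2)^{k/2}\le\delta$. Hence $\OPT(A_U)=O(n\sqrt{L/g})$.

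\emph{Some $A_U$ is hard for $\ALG$.} Define an algorithm $\ALG'$ that picks a random permutation $\pi$ of $[n]$ and simulates $\ALG$, replacing each entry $A[i]\ge n$ by $n+\pi(i)$. The replacement preserves the $h$-index, so $\ALG'$ is correct.

Let $A^\circ$ have $h-k$ entries equal to $n$ and all others equal to $h$. It has $h$-index $h$ and $h^+_{4k}\ge h+3k$, so its margin is at most $4k$. It is two-valued, and Theorem~\ref{thm:lower}$(i)$ gives $\cost(\ALG',A^\circ)=\Omega(nwL/g^2)$. This cost is the average of $\cost(\ALG,A_U)$ over uniformly random $U$. So some $U$ has $\cost(\ALG,A_U)=\Omega(nwL/g^2)$. Dividing by $\OPT(A_U)$ proves the lemma.
\end{proof}

The second lemma adapts the argument with disjoint stopping windows from sequential testing (cf.~\cite{Farrell64,NRTT24}) to arrays that all have the same $h$-index.

\begin{lemma}\label{lem:loglog}
$R=\Omega(\ln\ln(w/g)/L)$.
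\end{lemma}
\begin{proof}
Let $q=\lceil c_2\sqrt R\rceil$ for a large absolute constant $c_2\ge6$. With $c_1\le1$ as in Lemma~\ref{lem:move}, put
\[
r_j:=kq^j,\qquad t_j:=\frac{c_1}6\cdot\frac{nwL}{r_j^2},\qquad J:=\Big\lfloor\log_q\frac w{100k}\Big\rfloor.
\]
Since $wL\le k^2$, we have $t_j\le c_1n$ for all $j\ge0$. Let $C_*$ have $h-3k$ entries equal to $h$ and all others $0$. For $j\in[J]$, let $C_j$ have $h-3k+r_j$ entries equal to $h$ and all others $0$. Any output of at least $(1-\eps)h$ is invalid for $C_*$, whose $h$-index is $h-3k$.

For $C_j$, we have $N(h)\ge h+r_j/2$ and $N(h+1)=0$. So $h_r^-=h_r^+=h$ for all $r\le r_j/2$. Thus $C_j$ has $h$-index $h$ and margin larger than $r_j/2$. Theorem~\ref{thm:alg} gives $\OPT(C_j)=O(t_j)$, and the choice of $q$ gives $\cost(\ALG,C_j)\le t_{j-1}/10$.

An $r_j$-move from the non-zero entries to the zeros turns $C_j$ into a permutation of $C_*$. This split is pure, with $\sigma\ge w/3\ge4r_j$. Let $\mathcal E_j$ be the event that $\ALG$ stops after more than $t_j$ and at most $t_{j-1}$ queries, with an output of at least $(1-\eps)h$. On $C_j$, this event can fail in three ways:
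\begin{itemize}
\item $\ALG$ makes more than $t_{j-1}$ queries, which has probability at most $0.1$ by Markov's inequality;
\item its output is below $(1-\eps)h$, which has probability at most $0.01$;
\item it stops within $t_j$ queries with an output of at least $(1-\eps)h$, which has probability at most $\sqrt\delta+0.01\le0.11$ by Lemma~\ref{lem:move}$(i)$ with $K=L/2$.
\end{itemize}
So $\mathcal E_j$ has probability at least $0.78$ on $C_j$. Apply Lemma~\ref{lem:move}$(i)$ again, now to the first $\lfloor t_{j-1}\rfloor$ queries and with $K=q^2L/2$. It shows that $\mathcal E_j$ has probability at least $0.77e^{-q^2L/2}$ on $C_*$.

The events $\mathcal E_1,\dots,\mathcal E_J$ are disjoint, and each is an error on $C_*$. Hence $J\le e^{q^2L/2}$. On the other hand, $(J+1)\ln q\ge\ln\frac w{100k}\ge\frac12\ln(w/g)$. Together these give $\ln\ln(w/g)=O(q^2L)=O(RL)$.
\end{proof}

It remains to maximize over $h$. For every $h$, we have $w/g\le\min\{2/\eps,\sqrt{2n/L}\}$. By \eqref{eq:third}, the ratio is $O(1+\sqrt{w/g})$, which gives the upper bound. For $h=\lfloor\min\{L/\eps^2,n/2\}\rfloor$, we have $g=\sqrt{wL}$ and $w\ge\min\{L/\eps^2,n/2\}$. The last term of the ratio is then $(w/L)^{1/4}=\Omega(\min\{\eps^{-1/2},(n/L)^{1/4}\})$. This completes the proof of Theorem~\ref{thm:ratio}.

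\end{document}
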